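# A short proof of a sharp Kakeya maximal inequality over ℤ/Nℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dhar's Kakeya maximal inequality over $\mathbb Z/N\mathbb Z$, with a better constant. The main step is a Schwartz–Zippel lemma for subspaces of polynomials, proved by induction on the number of variables. Our constant is $\kappa(N)^{n-1}$, where $\kappa(N)$ is the mean of $\gcd(j,N)$. For directions with first coordinate $1$, this is the best possible constant for every $N$ and $n$.

## 1. Introduction

Let $R=\mathbb Z/N\mathbb Z$, where $N=p_1^{k_1}\cdots p_r^{k_r}$ with the $p_i$ distinct primes. For $f:R^n\to[0,\infty)$ and $u\in R^n$, put
$$f^*(u)=\max_{a\in R^n}\sum_{\lambda\in R}f(a+\lambda u).$$
A vector is *primitive* if it is nonzero modulo every $p_i$. Let $\mathbb P_N$ be the set of primitive vectors up to multiplication by units, and let $\mathbb A_N=\{1\}\times R^{n-1}$. We write $\mathbb E$ for a uniform average and $y_+=\max(y,0)$.

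### Previous results

Over finite fields, Dvir [Dv] proved the Kakeya set conjecture, and Ellenberg, Oberlin and Tao [EOT] proved the maximal conjecture. The constant for sets was improved in [SS], [DKSS] and [BC]. Hickman and Wright [HW] posed both conjectures over $\mathbb Z/N\mathbb Z$. The set conjecture was proved by Dhar and Dvir [DD] for square-free $N$, by Arsovski [A] for prime powers, and by Dhar [D1] in general.

Dhar [D2] then proved the maximal conjecture. His bound depends on a parameter of $f$. Write $N=qN'$ with $q=p_1^{k_1}$. For each $u\in\mathbb P_N$, fix a line attaining $f^*(u)$. By the Chinese remainder theorem, this line is a product $L_u\times L'_u$ of lines modulo $q$ and modulo $N'$. Set
$$w=\operatorname{mweight}(f,p_1)=\max_{u}\ \max_{y\in L'_u}\ \sum_{x\in L_u}f(x,y).$$

**Dhar's theorem** [D2, Theorem 1.9]. *For nonzero $f:R^n\to\mathbb Z_{\ge0}$,*
$$\mathbb E_{u\in\mathbb P_N}f^*(u)^n\le B^n\sum_x f(x)^n,$$
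*where*
$$B=2(\log w+1)\lceil\log_{p_1}(wn)\rceil\cdot 2\big(k_r+\lceil\log_{p_r}n\rceil\big)\prod_{i=2}^{r-1}2(k_i\log p_i+1)\big(k_i+\lceil\log_{p_i}n\rceil\big).$$

For $N=p^k$, [D2, Theorem 1.6] gives the better value $B=2\lceil\log_p(wn)\rceil$, and also $B=(\lceil\log_p w\rceil+1)(1+n/p)$ when $p>n$. We exclude $n=w=1$, where the constant $B^{-n}$ of Dhar's theorem is undefined.

A version for real-valued $f$ is deduced by rounding in [D3]. Lou [L] derives a $p$-adic maximal estimate from the set bound of [D1]. I know of no other proof of the maximal inequality for general $N$.

### New results

Define
$$\kappa(N)=\frac1N\sum_{j=0}^{N-1}\gcd(j,N)=\prod_{i=1}^r\Big(1+k_i\big(1-\tfrac1{p_i}\big)\Big).$$
The product formula holds because $\kappa$ is multiplicative, and $\gcd(j,p^k)=p^e$ has probability $p^{-e}(1-1/p)$ for each $e<k$.

**Theorem 1.** *Let $N,n\ge1$, and let $u$ be uniform in either $\mathbb A_N$ or $\mathbb P_N$. For every $f:R^n\to[0,\infty)$,*
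$$\mathbb E_u f^*(u)^n\le\kappa(N)^{n-1}\sum_x f(x)^n.$$

Section 5 shows that this constant is optimal for $\mathbb A_N$, and optimal up to a factor $N/\varphi(N)$ for $\mathbb P_N$.

Dhar's bound can be smaller than that of Theorem 1 when $w$ is very small compared with $q$. The same proof covers this case too.

**Theorem 2.** *For nonzero $f:R^n\to\mathbb Z_{\ge0}$, with $w$ and $N'$ as above,*
$$\mathbb E_{u\in\mathbb P_N} f^*(u)^n\le\Big(\big(1+\lceil\log_{p_1}w\rceil\big)\,\kappa(N')\Big)^{n-1}\sum_x f(x)^n.$$

Theorem 2 implies Dhar's theorem with each of the three values of $B$. For $n\ge2$, compare factor by factor, using
$$1+\lceil\log_{p_1}w\rceil\le2\lceil\log_{p_1}(wn)\rceil,\qquad \kappa(p_i^{k_i})\le 2k_i.$$
All the remaining factors of $B$ are at least $1$. For $n=1$, our constant is $1$.

### Method and credit

We follow Arsovski [A] in interpolating at $p$-power roots of unity and reducing to characteristic $p$. Vanishing to order $f(x)$ at $x$ is as in [EOT], and letting multiplicities tend to infinity is as in [DKSS]. Lemma 3 is a sharp variant of the one-variable case of Arsovski's valuation Schwartz–Zippel lemma.

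The simplification has three parts.

1. We thicken each curve using auxiliary variables $Y_i$. This packages the use of derivatives in [DKSS], and it makes the loss independent of the multiplicities.
2. We run the Schwartz–Zippel induction on the whole space of vanishing polynomials. This gives the $n$-th moment directly. It replaces the decoding matrices, Vandermonde rank bounds and random selection of rows in [D2].
3. The resulting constant does not depend on $f$, so the inequality can be applied one prime at a time. This replaces the tensor-product rank argument and the pigeonholing in [D2].

The proofs of Theorems 1 and 2 use no earlier Kakeya result. They use two textbook facts about valuations.

* **(V1)** A real-valued valuation on a field extends to any finite extension $L$. If the valuation of a polynomial in $L[Y]$ is defined as the least valuation of its coefficients, then it is additive on products (Gauss's lemma). See [EP, Chapters 2–3].
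* **(V2)** If $\zeta$ is a primitive $p^k$-th root of unity, then $\mathbb Z_p[\zeta]$ is a discrete valuation ring with residue field $\mathbb F_p$, and $\zeta$ reduces to $1$. See [S, Chapter IV, §4].

## 2. A Schwartz–Zippel lemma for subspaces

In Sections 2 and 3, fix a prime power $q=p^k$ and an integer $1\le s\le q$. Theorem 1 needs only $s=q$. Represent residues modulo $q$ by $0,\dots,q-1$, and put
$$\sigma=\mathbb E_{0\le j<q}\min\big(\gcd(j,q),\,s\big).$$
Thus $\sigma=\kappa(q)$ when $s=q$.

Let $\operatorname{ord}$ be the order of vanishing at $z=1$, a valuation on $\mathbb F_p(z,Y_1,\dots,Y_n)$.

**Lemma 3.** *Let $K=\mathbb F_p(z,Y_1,\dots,Y_{n-1})$, and let $P\in K[X]$ have degree $d$ and leading coefficient $g\neq0$. Then*
$$\mathbb E_{0\le j<q}\Big(\operatorname{ord}P\big(z^j+(z-1)^sY_n\big)-\operatorname{ord}g\Big)_+\le\sigma d.$$

*Proof.* In characteristic $p$ we have $z^{bp^e}-1=(z^b-1)^{p^e}$, which has order $p^e$ when $p\nmid b$. Hence $\operatorname{ord}(z^j-z^i)=\gcd(j-i,q)$ for distinct $i,j\in\{0,\dots,q-1\}$.

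Factor $P=g\prod_{m=1}^d(X-\alpha_m)$ over a splitting field, and extend $\operatorname{ord}$ by (V1). Choose $i_m\in\{0,\dots,q-1\}$ to maximize $\operatorname{ord}(z^{i_m}-\alpha_m)$. The ultrametric inequality gives $\operatorname{ord}(z^j-\alpha_m)\le\operatorname{ord}(z^j-z^{i_m})$ for every $j$. By Gauss's lemma,
$$
\begin{aligned}
\operatorname{ord}P\big(z^j+(z-1)^sY_n\big)-\operatorname{ord}g
&=\sum_{m=1}^d\min\big(\operatorname{ord}(z^j-\alpha_m),\,s\big)\\
&\le\sum_{m=1}^d\min\big(\gcd(j-i_m,q),\,s\big).
\end{aligned}
$$
For terms with $j=i_m$ we used $s\le q$. The last sum is nonnegative and has mean $\sigma d$. ∎

For $F\in\mathbb F_p[X_1,\dots,X_n]$ and $u\in\{0,\dots,q-1\}^n$, define
$$v_u(F)=\operatorname{ord}F\big(z^{u_1}+(z-1)^sY_1,\ \dots,\ z^{u_n}+(z-1)^sY_n\big).$$
This is nonnegative. It is finite for $F\ne0$, because the substitution is an invertible affine change of variables over $\mathbb F_p(z)$. For a linear subspace $I$, put $v_u(I)=\min_{F\in I}v_u(F)$.

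**Lemma 4.** *If $I\subseteq\mathbb F_p[X_1,\dots,X_n]$ is a subspace of finite codimension, then*
$$\mathbb E_{u\in\mathbb A_q}\,v_u(I)^n\le n!\,\sigma^{n-1}\operatorname{codim}I.$$

*Proof.* We use induction on $n$. If $n=1$, then $u=1$, and $I$ contains some $F\neq0$ of degree at most $\operatorname{codim}I$. Setting $Y_1=0$ gives $v_1(F)\le\operatorname{ord}F(z)\le\deg F$.

Let $n\ge2$. For $d\ge0$, let $I_d\subseteq\mathbb F_p[X_1,\dots,X_{n-1}]$ be the space of coefficients of $X_n^d$ in those $F\in I$ with $\deg_{X_n}F\le d$. Choose a linear complement $C_d$ of each $I_d$. Looking at leading coefficients shows that $\bigoplus_d C_dX_n^d$ meets $I$ only in $0$. Therefore
$$\sum_{d\ge0}\operatorname{codim}I_d\le\operatorname{codim}I.\tag{1}$$

Write $u=(u',u_n)$. Fix $u'$ and put $c_d=v_{u'}(I_d)$. By (1), every $c_d$ is finite, and for large $d$ we have $1\in I_d$ and so $c_d=0$.

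Given a real $c\ge0$, let $d$ be the least index with $c_d\le c$. Choose $F\in I$ of degree $d$ in $X_n$ whose leading coefficient $G$ satisfies $v_{u'}(G)=c_d$. Substitute $X_i=z^{u_i}+(z-1)^sY_i$ in $F$ for $i<n$, and apply Lemma 3 to the resulting polynomial in $X_n$. This gives
$$\mathbb E_{u_n}\big(v_u(I)-c\big)_+\le\mathbb E_{u_n}\big(v_u(F)-c_d\big)_+\le\sigma d\le\sigma\,\#\{i:c_i>c\}.$$
Multiply the two ends by $n(n-1)c^{n-2}$ and integrate over $c\ge0$. Since $\int_0^v n(n-1)c^{n-2}(v-c)\,dc=v^n$, we get
$$\mathbb E_{u_n}v_u(I)^n\le n\sigma\sum_{i\ge0}c_i^{\,n-1}=n\sigma\sum_{i\ge0}v_{u'}(I_i)^{n-1}.$$
Now average over $u'$, apply the induction hypothesis to each $I_i$, and use (1). ∎

## 3. Prime powers

For $f:(\mathbb Z/q\mathbb Z)^n\to[0,\infty)$, let $M_sf(u)$ be the largest sum of $f$ over $s$ points of a line in direction $u$:
$$M_sf(u)=\max_{a}\ \max_{\Lambda\subseteq\mathbb Z/q\mathbb Z,\ |\Lambda|=s}\ \sum_{\lambda\in\Lambda}f(a+\lambda u).$$
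In particular, $M_qf=f^*$.

**Proposition 5.** *For $u$ uniform in either $\mathbb A_q$ or $\mathbb P_q$,*
$$\mathbb E_u\,M_sf(u)^n\le\sigma^{n-1}\sum_xf(x)^n.$$

*Proof.* Suppose first that $f$ is integer-valued. Let $\zeta$ be a primitive $q$-th root of unity and let $\mathcal O=\mathbb Z_p[\zeta]$. Write $\zeta^x=(\zeta^{x_1},\dots,\zeta^{x_n})$.

*Step 1: interpolate.* Let $J$ be the set of $F\in\mathcal O[X_1,\dots,X_n]$ such that, for every $x$, the polynomial $F(\zeta^x+X)$ has no monomial of degree less than $f(x)$. This imposes
$$D=\sum_x\binom{f(x)+n-1}{n}$$
homogeneous linear conditions. Let $I\subseteq\mathbb F_p[X_1,\dots,X_n]$ be the reduction of $J$ modulo the maximal ideal of $\mathcal O$.

We claim that $\operatorname{codim}I\le D$. Take any $D+1$ polynomials over $\mathbb F_p$ and lift them to $\mathcal O$. Some nontrivial linear combination of the lifts, over the fraction field, satisfies the $D$ conditions. By (V2), we can scale its $D+1$ coefficients so that all lie in $\mathcal O$ and one is a unit. Reducing gives a nontrivial combination of the original polynomials that lies in $I$. This proves the claim.

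*Step 2: restrict to thickened curves.* We show that
$$v_u(I)\ge M_sf(u).\tag{2}$$
Take $a$ and $\Lambda$ attaining $M_sf(u)$, and set
$$\gamma_i=\zeta^{a_i}z^{u_i}+Y_i\prod_{\lambda\in\Lambda}(z-\zeta^\lambda)\qquad(1\le i\le n).$$
Let $F\in J$. For $\lambda\in\Lambda$ we have $\gamma\equiv\zeta^{a+\lambda u}\pmod{z-\zeta^\lambda}$, so $(z-\zeta^\lambda)^{f(a+\lambda u)}$ divides $F(\gamma)$. The $\zeta^\lambda$ are distinct, so
$$H(z)=\prod_{\lambda\in\Lambda}(z-\zeta^\lambda)^{f(a+\lambda u)}$$
divides $F(\gamma)$. Since $H$ is monic, the quotient lies in $\mathcal O[z,Y_1,\dots,Y_n]$. On reduction, $\gamma_i$ becomes $z^{u_i}+(z-1)^sY_i$ and $H$ becomes $(z-1)^{M_sf(u)}$. This proves (2).

*Step 3: conclude.* By (2) and Lemma 4,
$$\mathbb E_{u\in\mathbb A_q}M_sf(u)^n\le n!\,\sigma^{n-1}D\le\sigma^{n-1}\sum_x\big(f(x)+n-1\big)^n.$$
For an arbitrary $f\ge0$, apply this to $\lceil mf\rceil$, divide by $m^n$, and let $m\to\infty$. This proves the proposition for $\mathbb A_q$.

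For $\mathbb P_q$, apply that result to $f\circ T$ and average over $T\in\mathrm{GL}_n(\mathbb Z/q\mathbb Z)$. The right side is unchanged. On the left, $M_s(f\circ T)(u)=M_sf(Tu)$, and $Tu$ is a uniformly distributed primitive vector. ∎

## 4. General N

**Proof of Theorem 1.** We use induction on the number of prime factors of $N$, the case $N=1$ being trivial.

Write $N=qN'$ with $q=p_1^{k_1}$. By the Chinese remainder theorem, points are pairs $(x,y)$ and lines are products $L\times L'$. A uniform direction is a pair $(u,u')$ of independent uniform directions modulo $q$ and modulo $N'$. Take $s=q$ and define
$$g_u(y)=M_s\big(f(\cdot,y)\big)(u).$$
If $L\times L'$ attains $f^*(u,u')$, then
$$f^*(u,u')=\sum_{y\in L'}\sum_{x\in L}f(x,y)\le\sum_{y\in L'}g_u(y)\le g_u^*(u').\tag{3}$$
Apply the induction hypothesis to each $g_u$, and then Proposition 5 to each $f(\cdot,y)$:
$$\mathbb E_{u,u'}f^*(u,u')^n\le\kappa(N')^{n-1}\sum_y\mathbb E_u\,g_u(y)^n\le\big(\sigma\,\kappa(N')\big)^{n-1}\sum_{x,y}f(x,y)^n.\tag{4}$$
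Finally, $\sigma\kappa(N')=\kappa(q)\kappa(N')=\kappa(N)$. ∎

**Proof of Theorem 2.** Take $s=\min(w,q)$ instead, and use the lines that define $w$. Each inner sum in (3) has $q$ nonnegative integer terms and is at most $w$. It therefore has at most $s$ nonzero terms, so (3) and (4) still hold.

Put $\ell=\lceil\log_{p_1}s\rceil\le k_1$. Then $\min(\gcd(j,q),s)\le\gcd(j,p_1^\ell)$ for all $j$. Hence
$$\sigma\le\kappa(p_1^\ell)\le1+\ell\le1+\lceil\log_{p_1}w\rceil.\qquad∎$$

This completes the proof of Dhar's theorem.

## 5. Sharpness and consequences

**Sharpness.** For $\lambda\in R$ and $y\in R^{n-1}$, let
$$f(\lambda,y)=\begin{cases}\gcd(\lambda,N)&\text{if }y\in\lambda R^{n-1},\\0&\text{otherwise.}\end{cases}$$
Since $|\lambda R|=N/\gcd(\lambda,N)$, we have
$$\sum_x f(x)^n=N^{n-1}\sum_\lambda\gcd(\lambda,N)=N^n\kappa(N).$$
For every $u\in\mathbb A_N$, the line through the origin gives $f^*(u)\ge N\kappa(N)$. So equality holds in Theorem 1 for $\mathbb A_N$.

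The directions in $\mathbb A_N$ form at least a $\varphi(N)/N$ fraction of $\mathbb P_N$. The best constant for $\mathbb P_N$ therefore lies between $\frac{\varphi(N)}N\kappa(N)^{n-1}$ and $\kappa(N)^{n-1}$. For prime powers, these differ by a factor of at most $2$.

**Kakeya sets.** Suppose that, for at least an $\varepsilon$ fraction of the directions in $\mathbb P_N$, some line in that direction meets $S\subseteq R^n$ in at least $m$ points. Theorem 1 with $f=\mathbf 1_S$ gives
$$|S|\ge\varepsilon\, m^n/\kappa(N)^{n-1}.$$
In particular, a Kakeya set in $(\mathbb Z/p^k\mathbb Z)^n$ has at least $p^{kn}\big(1+k(1-1/p)\big)^{1-n}$ points. For $k=1$, this is the bound of Bukh and Chao [BC] over $\mathbb F_p$.

For large $k$, it improves the factor $k^{-n}$ in [D1] to $k^{1-n}$. This exponent is optimal: for $p\ge3$ and infinitely many $k$, [D1] constructs Kakeya sets with at most $p^{kn}k^{1-n}(1-1/p)^{-n}$ points.

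**The Hickman–Wright form.** Let $n\ge2$ and $n'=n/(n-1)$. Choose a line $L(u)$ in each direction $u\in\mathbb P_N$, and put $h=\sum_u\mathbf 1_{L(u)}$. For $f\ge0$, Hölder's inequality and Theorem 1 give
$$\sum_xh(x)f(x)\le\sum_uf^*(u)\le|\mathbb P_N|\,\kappa(N)^{1/n'}\|f\|_{\ell^n}.$$
By duality, $\|h\|_{\ell^{n'}}\le|\mathbb P_N|\,\kappa(N)^{1/n'}$.

Let $\tau(N)$ be the number of divisors of $N$. Then $\kappa(N)\le\tau(N)$ and $|\mathbb P_N|\le N^n/\varphi(N)\le\tau(N)N^{n-1}$. Since $\sum_u|L(u)|=N|\mathbb P_N|$, we obtain
$$\Big\|\sum_u\mathbf 1_{L(u)}\Big\|_{\ell^{n/(n-1)}}\le\tau(N)\Big(\sum_u|L(u)|\Big)^{(n-1)/n}.$$
The divisor bound $\tau(N)\le C_\varepsilon N^\varepsilon$ now gives the maximal conjecture of [HW], with a constant independent of $n$.
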